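\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{\textbf{Helfrich Spheres with Prescribed Area and Volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the shape equation of the Canham--Helfrich model has a real analytic immersed solution of genus zero for every spontaneous curvature and for every area and volume allowed by the isoperimetric inequality. The solution is embedded whenever the spontaneous curvature lies outside a bounded interval of positive numbers, and so for all negative spontaneous curvatures. We also prove that analytic embedded biconcave discoids solving the equation exist for every spontaneous curvature, and that they occur at every reduced volume. The proofs continue the prolate and oblate branches globally, using a linear equation satisfied by the difference of the principal curvatures.
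\end{abstract}

\section{Introduction}

A closed lipid bilayer in water hardly stretches, and osmosis fixes the amount of fluid that it encloses. Its area $A$ and volume $V$ are therefore given, and its shape is selected by bending. In order to explain shapes such as that of the red blood cell, Canham \cite{C} and Helfrich \cite{H} proposed the energy
$$\mathcal H[\Sigma]:=\int_\Sigma (H+c_o)^2\,d\Sigma\,,$$
where $H$ is the mean curvature and the constant $c_o$, which is zero in Canham's version, is the spontaneous curvature. We use the conventions of \cite{LPP}, so $H<0$ on a round sphere with its outward normal. The equilibria of $\mathcal H$ with prescribed area and volume are described by the \emph{shape equation} \cite{OH}
\begin{equation}\label{EL}
\Delta H+2(H+c_o)\left(H(H-c_o)-K\right)=\sigma H+\frac p2\,.
\end{equation}
Here $K$ is the Gaussian curvature, while the tension $\sigma$ and the pressure $p$ are unknown Lagrange multipliers.

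The first question about this model is whether \eqref{EL} has a smooth spherical solution for given $c_o$, $A$ and $V$. Axially symmetric solutions have been computed numerically since the catalog of Deuling and Helfrich \cite{DH1}, and they form the basis of the phase diagrams of Seifert, Berndl and Lipowsky \cite{SBL}. Much less has been proved. Nagasawa and Takagi \cite{NT} found solutions near the round sphere by local bifurcation, and Schygulla \cite{S} obtained embedded minimizers for $c_o=0$. For general $c_o$, the minimizers of Choksi and Veneroni \cite{CV} and of Mondino and Scharrer \cite{MS} may consist of several pieces and may have singular points. They are known to be smooth embeddings when $|c_o|$ is below an implicit constant $\varepsilon(A,V)$ \cite{MS}. Rupp and Scharrer \cite{RS} obtained embedded minimizers under the assumption that the infimum of the energy lies below a certain threshold. Minimization cannot settle the question in general, because for some data the infimum is not attained by any smooth immersion \cite{MS,RS}.

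The situation is similar for the biconcave shape itself. The explicit circular biconcave discoids of \cite{NOO} are singular at their poles, and Tu \cite[Section 3.2.3]{Tu} asked whether a regular solution can take their place. In their study of the unconstrained case $\sigma=p=0$, L\'opez, Palmer and P\'ampano \cite{LPP} showed that these discoids are not critical points. They also showed that a solution reflected across its equator is critical only if the conormal derivative of $H$ vanishes there. This condition is not imposed on the reflected biconcave profiles of Au and Wan \cite{AW}, and it is not automatic: their hypotheses allow $c_o=0$ and $\sigma>0>p$, in which case the scaling identity in \eqref{int} below excludes closed solutions with $V>0$.

In this paper we show that \eqref{EL} is solvable for all data. Theorem \ref{main} states that for every $c_o\in\R$ and all $A,V>0$ with $36\pi V^2<A^3$, there is a real analytic immersed sphere of area $A$ and volume $V$ which satisfies \eqref{EL}. It can be taken to be embedded if $c_o\leq A/(240V)$, and also if $c_o$ is large. The first range contains all negative spontaneous curvatures, which is the sign attributed to red blood cells \cite{DH2}, and involves no assumption on the energy. In Theorem \ref{discoids} we obtain analytic embedded biconcave solutions for every $c_o$ and $A$, and also for every admissible $A$ and $V$ with a suitable $c_o$. We do not claim that these surfaces minimize the energy. For $c_o$ in the remaining bounded interval, our solution may have self-intersections.

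The starting point, in Section 2, is a linear equation of second order for the difference of the principal curvatures. It prevents umbilical circles from appearing along a family of solutions. In Section 3 we use it as the nodal property in a global bifurcation argument of the type introduced by Rabinowitz \cite{R} (see \cite{HD} for global bifurcation in a two-phase vesicle model). This gives two non-compact branches issuing from the round sphere. The main work is to show that they do not degenerate before reaching the prescribed volume. We do this for the prolate branch in Section 4 and for the oblate branch in Section 5. The two ranges of $c_o$ obtained in this way cover the real line. Section 6 treats the discoids.

\section{Shape Equation}

Let $X:\mathbb S^2\to\R^3$ be an immersion with unit normal $\nu$, area $A$ and algebraic volume $V:=\frac13\int X\cdot\nu\,d\Sigma$. For an embedding with the outward normal, $V$ is the enclosed volume. The \emph{reduced volume} is $v:=6\sqrt\pi\,VA^{-3/2}$. It equals one for round spheres, which solve \eqref{EL} for every $c_o$ and suitable multipliers.

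\begin{definition}
A vesicle is a real analytic immersion of $\mathbb S^2$ which satisfies \eqref{EL} for some constants $\sigma$ and $p$.
\end{definition}

A vesicle is critical for $2\mathcal H+\sigma A-pV$, and hence for $\mathcal H$ under all variations that preserve area and volume.

\begin{theorem}\label{main}
Let $c_o\in\R$ and let $A,V>0$ satisfy $36\pi V^2<A^3$. Then there is a vesicle with spontaneous curvature $c_o$, area $A$ and volume $V$, which is axially symmetric and has a plane of symmetry orthogonal to its axis. Moreover:
\begin{enumerate}[(i)]
\item If $c_o\leq A/(240V)$, it can be chosen embedded and strictly mean convex.
\item There is a constant $\gamma(v)$ such that, if $c_o\sqrt A\geq\gamma(v)$, it can be chosen embedded and strictly convex.
\end{enumerate}
\end{theorem}

The proof is completed in Section 5. Consider a generating curve $(r(s),z(s))$ parameterized by arc length, with $r'=\cos\f$, $z'=\sin\f$ and $\nu=(\sin\f,-\cos\f)$. We write
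$$k:=\frac{\sin\f}{r}\,,\qquad \kappa:=\f'\,,\qquad h:=k+\kappa=-2H\,,\qquad d:=k-\kappa\,.$$
Every such curve satisfies
\begin{equation}\label{basic}
k'=-\frac{d\cos\f}{r}\,,\quad (r\sin\f)'=rh\cos\f\,,\quad (r\cos\f)'=1-rh\sin\f\,,\quad (r^2d)'=-r^2h'\,.
\end{equation}
Set $c:=2c_o$ and $\lambda:=\sigma+c^2/2$, and define the polynomial
$$Q(t):=-ct^2+\lambda t-\frac p2\,,\qquad\text{with derivative}\qquad \dot Q(t)=\lambda-2ct\,.$$
When no argument is shown, $Q$ and $\dot Q$ are evaluated at $k(s)$. Since $K=k\kappa$, equation \eqref{EL} becomes
\begin{equation}\label{S}
\frac{(rh')'}{r}+\frac{hd^2}{2}=2Q-d\,\dot Q\,.
\end{equation}
Where $r>0$, this is a regular analytic system for $(r,\f,h,h')$. Multiplying lengths by $\ell$ replaces $(c,\lambda,p)$ by $(c/\ell,\lambda/\ell^2,p/\ell^3)$.

\begin{proposition}\label{pole}
Given $(c,\lambda,k_0,q)\in\R^4$, define $p$ by $Q(k_0)=q$. There is a solution of \eqref{S} with $r(0)=z(0)=\f(0)=0$ and $k(0)=k_0$, which generates a surface analytic at the pole, depends analytically on the parameters, and satisfies
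\begin{equation}\label{F}
h'\cos\f=r\left(Q+\frac{kdh}{2}\right).
\end{equation}
If $q=0$, then $k\equiv k_0$. In general $r^2d=-qY/4$, where $Y$ depends analytically on the parameters, $Y=r^4(1+O(r^2))$ at the pole locally uniformly in them, and
\begin{equation}\label{Y}
\left(\frac{Y'}{r^3}\right)'=\left(2k^2-\frac{d^2}{2}+\dot Q\right)\frac{Y}{r^3}\,.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{basic}, on any curve,
$$\left(rh'\cos\f-r^2\Big(Q+\frac{kdh}2\Big)\right)'=r\cos\f\left(\frac{(rh')'}{r}+\frac{hd^2}{2}-2Q+d\,\dot Q\right).$$
It is therefore enough to solve \eqref{F} near the pole and to continue the solution by \eqref{S}. Regard $k$ as a function of $x=r^2$ and put $j=k_x$. Then $d=-2xj$, $h=2k+2xj$, and \eqref{F} reads
$$(x^2j)_x=x\,g(x,k,j)\,,\qquad g:=\frac{Q(k)-2xk^2j-2x^2kj^2}{4(1-xk^2)}\,.$$
We solve $j(x)=\int_0^1t\,g(tx,k(tx),j(tx))\,dt$ with $k=k_0+\int_0^xj$. For small $\epsilon$, the right-hand side is a contraction of the unit ball centered at $q/8$ in the space of bounded holomorphic functions on $|x|<\epsilon$. This holds uniformly for parameters in a bounded subset of $\mathbb C^4$. The fixed point is analytic in $x$ and in the parameters, satisfies $j(0)=q/8$, and vanishes when $q=0$. As $z_r=rk/\sqrt{1-r^2k^2}$, the height is an analytic function of $r^2$.

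Since $d\equiv0$ for $q=0$, the quotient $Y=-4r^2d/q$ is analytic, and near the pole it equals $8r^4j/q$. Eliminating $Q$ between \eqref{S} and \eqref{F} gives
\begin{equation}\label{hh}
h''-\frac{\cos\f}{r}\,h'=-d\left(2k^2-\frac{d^2}2+\dot Q\right).
\end{equation}
By the last identity in \eqref{basic}, this is \eqref{Y} when $q\neq0$. The case $q=0$ follows by continuity.
\end{proof}

\begin{rem}
Equation \eqref{F} is the classical first integral with zero axial force \cite{DH1,SBL,ZL}. For $\sigma=p=0$ it integrates to the reduced membrane equation of \cite{PP,LPP}. The polynomial $Q$ appears in \cite{AW}, where its sign is used to show that $k$ is monotone near the pole.
\end{rem}

We will also use the quantities
\begin{gather*}
u:=h-c\,,\qquad T:=\frac{hd}{2}+\lambda-ck\,,\qquad \eta:=r\,(h'\sin\f+T\cos\f)\,,\\
\alpha:=u\cos\f+\eta\sin\f\,,\qquad \beta:=r\left(\frac{h^2}{2}-\lambda+\frac p2\,r\sin\f\right).
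\end{gather*}
The function $\eta$ is the radial force, and \eqref{ueta} below is a form of the system in \cite{SBL}.

\begin{lemma}
The solutions of Proposition \ref{pole} satisfy
\begin{gather}
u'=k\eta-\frac p2\,r\cos\f\,,\qquad \eta'=-ku+\frac{u^2}2+\sigma-pr\sin\f\,,\label{ueta}\\
u=\alpha\cos\f+\beta\sin\f\,,\qquad \alpha'=-h\beta+\Big(\frac{h^2}2-ch+\lambda\Big)\sin\f-\frac p2\,r(1+\sin^2\f)\,,\label{alpha}\\
(r\eta)'=r(2\lambda-ch)-\frac32\,pr^2\sin\f\,,\label{dil}\\
\left(r\eta-r^2(\lambda-ck)\cos\f\right)'=r^3k\,(3Q-d\,\dot Q)\,,\label{poh}\\
\left(\frac{\cos\f}{h}+\frac z2\right)'=-\frac{rQ}{h^2}\qquad\text{where }h\neq0\,.\label{G}
\end{gather}
\end{lemma}
\begin{proof}
Equation \eqref{F} says that $h'\cos\f=T\sin\f-pr/2$. Together with the definition of $\eta$, this gives the formula for $u'$ and the relation $rT=\eta\cos\f+\frac p2r^2\sin\f$. Since $T=u^2/2+\sigma-u\kappa$, this relation is equivalent to $\beta=u\sin\f-\eta\cos\f$, and the first identity in \eqref{alpha} follows. From \eqref{basic} we get $T'=-\kappa h'-ud\cos\f/r$. Differentiating $\eta$ and using \eqref{S} then gives $\eta'=T-ud-pr\sin\f$, which completes \eqref{ueta}. The formulas for $\alpha'$ and $(r\eta)'$ follow from \eqref{ueta} and the expression for $\beta$ just found. Finally, \eqref{poh} follows from \eqref{dil} and \eqref{basic}, and \eqref{G} follows from \eqref{F}.
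\end{proof}

\section{Vesicles without Umbilical Circles}

\subsection{Construction of the Branches}

Let $U\subset\R^5$ be the open set of those $(c,\lambda,k_0,q,L)$, $L>0$, for which the solution of Proposition \ref{pole} exists on $[0,L]$ with $r>0$ on $(0,L]$. Let $\Z\subset U$ be defined by
\begin{equation}\label{closing}
\f(L)=\frac\pi2\,,\qquad Y'(L)=0\,,\qquad Y>0\ \text{ on }(0,L]\,.
\end{equation}
On $\Z$ we have $h'(L)=0$. By uniqueness for \eqref{S}, the solution extends to $[0,2L]$ with $r(2L-s)=r(s)$ and $\f(2L-s)=\pi-\f(s)$. It therefore generates a vesicle with the symmetries of Theorem \ref{main}, and we identify the point of $\Z$ with this vesicle.

\begin{definition}
A vesicle in $\Z$ is prolate if $q<0$, so that $d>0$ on $(0,2L)$. It is oblate if $q>0$, so that $d<0$ on $(0,2L)$.
\end{definition}

The area, the volume and $M:=\int h\,d\Sigma$ are given by
\begin{equation}\label{AVM}
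A=4\pi\!\int_0^L\! r\,ds\,,\quad V=2\pi\!\int_0^L\! r^2\sin\f\,ds\,,\quad M=4\pi\!\int_0^L\!\left(\sin\f+\Big(\frac\pi2-\f\Big)\cos\f\right)ds\,,
\end{equation}
the last one after an integration by parts. These integrals also define $A$, $V$ and $v$ on all of $U$. Since $\eta(L)=0$ on $\Z$, integrating \eqref{dil} and \eqref{poh} yields
\begin{equation}\label{int}
2\lambda A=3pV+cM\,,\qquad\qquad \int_0^Lr^3k\,(3Q-d\,\dot Q)\,ds=0\,.
\end{equation}

\begin{proposition}\label{branch}
Fix $c_1\in\R$ and $v_0\in(0,1)$. Let $\Z_1$ be the subset of $\Z$ defined by one of the following pairs of conditions:
\begin{enumerate}[(a)]
\item $A=3V$ and $c=c_1$;
\item $A=4\pi$ and $c=c_1$;
\item $A=4\pi$ and $\min\{v-v_0,\,c_1-c\}=0$.
\end{enumerate}
The only point of $\Z_1$ with $q=0$ is the unit sphere $S$, with $c=c_1$, $\lambda=2c_1-6$ and $p=2c_1-12$. Near $S$, the set $\Z_1$ is a curve parameterized by $q$. The connected components $\B^-$ and $\B^+$ of $S$ in $\Z_1\cap\{q\leq0\}$ and in $\Z_1\cap\{q\geq0\}$, respectively, are not compact.
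\end{proposition}
\begin{proof}
Let $\Phi:U\to\R^4$ be the continuous map formed by the two equations in \eqref{closing} and the two chosen conditions. By \eqref{Y}, the function $Y$ has no double zero in $(0,L]$, and it is positive near the pole, locally uniformly in the parameters. Hence $\Z_1$ is open and closed in $\Phi^{-1}(0)$.

If $q=0$, then $\f=k_0s$. A zero of $\Phi$ is then a round sphere, and the conditions force $k_0=1$ and $c=c_1$. On this sphere, $\sin^4s$ solves \eqref{Y} for $\lambda=\lambda_1:=2c_1-6$. Integrating the derivative of its Wronskian with $Y$ gives, for any $\lambda$,
$$Y'(\pi/2)=(\lambda-\lambda_1)\int_0^{\pi/2}Y\sin s\,ds\,.$$
Thus $\lambda=\lambda_1$ at a point of $\Z_1$, and $\partial_\lambda Y'(L)>0$ there. Near $S$, conditions (b) and (c) agree and $\Phi$ is analytic. For $q=0$, its Jacobian in the variables $(c,k_0L,k_0,\lambda)$ is triangular. It is invertible, because $A=4\pi k_0^{-2}$ and $3V=4\pi k_0^{-3}$ when $k_0L=\pi/2$. The implicit function theorem gives the local curve.

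Suppose that $\B^+$ is compact. A compact component of a locally compact metric space is contained in a compact open subset. So there is an open set $O\supset\B^+$, with compact closure in $U$, such that all zeros of $\Phi$ in $\overline O\cap\{q\geq0\}$ belong to $O\cap\Z_1$. The Brouwer degree of $\Phi$ on the slices of $O$ with $q$ fixed is then independent of $q\geq0$. It is $\pm1$ for $q=0$ and zero for large $q$, a contradiction. The argument for $\B^-$ is the same.
\end{proof}

\subsection{General Estimates}

For a vesicle in $\Z$, let $\rho:=\max r$. A \emph{neck} is a local minimum of $r$ in $(0,2L)$, and its \emph{radius} is the value of $r$ there. We write $t_+=\max\{t,0\}$. The letter $C$ denotes positive constants that depend only on the bounds assumed in each statement.

\begin{lemma}\label{ground}
On every vesicle in $\Z$, and for every $f\in\mathcal C^1$ with compact support in $(0,2L)$,
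\begin{equation}\label{gs}
\frac12\int\frac{d^2f^2}{r^3}\,ds\leq\int\frac{f'^2+(2k^2+\dot Q)f^2}{r^3}\,ds\,.
\end{equation}
If $c$, $\rho$ and $1/\rho$ are bounded, then $\lambda\geq-C$ and $|p|\leq C(1+\lambda_+)$.
\end{lemma}
\begin{proof}
By \eqref{Y}, the right-hand side of \eqref{gs} minus the left-hand side is $\int r^{-3}Y^2((f/Y)')^2ds$. On the interval of length $\rho$ centered at a maximum of $r$ we have $r\geq\rho/2$ and $|k|\leq2/\rho$. For a standard cutoff function $f$ of this interval, \eqref{gs} gives $\lambda\geq-C$ and $\int d^2f^2ds\leq C(1+\lambda_+)$. Multiplying $h'\cos\f=T\sin\f-pr/2$ by $f^2$ and integrating, we get
$$\frac p2\int rf^2ds=\int\left(f^2T\sin\f+h\,(f^2\cos\f)'\right)ds\,.$$
The last integrand is bounded in absolute value by $C(1+|\lambda|+d^2f^2)$.
\end{proof}

\begin{lemma}\label{compact}
A closed subset of $\Z$ is compact if $c$, $\lambda$, $p$, $k_0$ and $A$ are bounded on it and the radii of all necks have a positive lower bound.
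\end{lemma}
\begin{proof}
By Proposition \ref{pole}, there is a uniform $\delta>0$ such that $r'\geq1/2$ and $u,\eta$ are bounded on $[0,2\delta]$. Then $L>2\delta$ and $r\geq1/C$ on $[\delta,2L-\delta]$, so the area bounds $L$. From \eqref{gs} we get $\int_{2\delta}^Ld^2ds\leq C$, and hence $\int_{2\delta}^Lu^2ds\leq C$. By \eqref{ueta},
$$\big(\sqrt{1+u^2+\eta^2}\,\big)'\leq \frac{u^2}2+C\,.$$
Thus, on $[2\delta,L]$, the point $(r,\f,h,h')$ stays in a fixed compact subset of $\{r>0\}$. Every limit of the parameters therefore belongs to $U$. It satisfies \eqref{closing} because $Y$ has no double zero.
\end{proof}

The next lemma is the estimate behind the neck condition known in the physics literature \cite{F,SBL}.

\begin{lemma}\label{neck}
Let $N\geq1$, $\delta\leq1/(2N)$ and $|c|,|\lambda|,|p|\leq N$. Let $s_1$ be a neck of radius $a$, and let $I\ni s_1$ be an interval on which $r\leq\delta$ and $|h|\leq N$. Then $r$ increases with $|s-s_1|$ on each side of $s_1$ in $I$, and there
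\begin{equation}\label{neckest}
r|\cos\f|\geq\frac{|s-s_1|}2\,,\qquad |h-c-\alpha(s_1)\cos\f|\leq Cr\,,\qquad r^2k=a\sin\f(s_1)+\int_a^rh\,r\,dr\,,
\end{equation}
where $C$ depends only on $N$.
\end{lemma}
\begin{proof}
By \eqref{basic}, $(r\cos\f)'\geq1/2$ on $I$. This gives the monotonicity and the first inequality, and in particular $|s-s_1|\leq2r$. Since $|\alpha'|\leq C$ and $|\beta|\leq Cr$, the second inequality follows from \eqref{alpha}. The last formula is the integral of $(r\sin\f)'=rhr'$.
\end{proof}

\section{Prolate Vesicles}

In this section we use the normalization (a) of Proposition \ref{branch}, that is, $A=3V$.

\begin{theorem}\label{prolate}
Let $c\leq1/40$. Every vesicle in $\B^-$ is embedded and has $h>0$, and the area takes every value in $[4\pi,\infty)$ on $\B^-$.
\end{theorem}

Let $\PP$ be the set of vesicles in $\B^-\setminus\{S\}$ for which
$$p\leq0\,,\qquad k\geq0\ \text{ on }[0,L]\,,\qquad Q(k)\leq0\ \text{ on }[0,L]\,.$$
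The proof rests on three lemmas. The first two show that these inequalities are always strict, and the third gives compactness.

\begin{lemma}\label{p1}
On $\PP$ we have $k\geq1/\rho$, $Q(k)<0$, $h>0$, $\lambda<c/\rho$ and $\rho\geq2/3$. If $c>0$, then $\rho<8/3$.
\end{lemma}
\begin{proof}
Since $q<0$, the function $k$ decreases near $s=0$, so its minimum is interior. At that point $\cos\f=0$ by \eqref{basic}, and thus $k=1/r$. It follows that $\min k=1/\rho$ and that $0<\f<\pi$ on $(0,2L)$. At the poles $h=2k_0>0$, while at an interior critical point of $h$ equation \eqref{F} gives $kdh=-2Q$. Hence $h\geq0$, and $h>0$ will follow from $Q<0$.

Suppose that $Q(k(s))$ vanishes at some point, which is then an interior maximum. If $\dot Q=0$ there, then $Q(t)=-c(t-k)^2$. As $q<0$, this forces $c>0$ and $p=2ck^2>0$, which is excluded. So $\dot Q\neq0$, $k'=0$ and $\cos\f=0$. Now \eqref{F} gives $h=0$, so the point is a minimum of $h$, with $\kappa=-k$ and $d=2k$. By \eqref{hh}, $0\leq h''=-d\,\dot Q$, whence $\dot Q<0$. On the other hand, $k''=dk\kappa<0$ by \eqref{basic}. Then $(Q(k))''=\dot Q\,k''>0$, which is impossible at a maximum.

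The inequality $Q(1/\rho)<0$ reads
\begin{equation}\label{Qrho}
2\lambda<p\rho+\frac{2c}\rho\,,
\end{equation}
so $\lambda<c/\rho$. From \eqref{AVM} we have $V\leq\rho A/2$, that is, $\rho\geq2/3$.

Finally, let $c>0$ and $\rho\geq1$. By \eqref{int}, $2\lambda=p+cM/A$, so \eqref{Qrho} gives $M<2A/\rho$. The integrand for $M$ in \eqref{AVM} is at least one when $\f\in[0,\pi]$. Thus $L<A/(2\pi\rho)$, and H\"older's inequality yields
$$\frac A3=V=2\pi\int_0^Lr^3k\,ds\geq\frac{2\pi}{\rho L^2}\left(\frac A{4\pi}\right)^3>\frac{\rho A}{8}\,.$$
Hence $\rho<8/3$.
\end{proof}

In particular, $c_+\rho\leq1/15$ on $\PP$.

\begin{lemma}\label{p2}
On $\PP$ we have $p<0$.
\end{lemma}
\begin{proof}
Suppose that $p=0$. Then $2\lambda A=cM$, and $Q<0$ means $\lambda<ck$. If $c\leq0$, then $ch\geq2ck>2\lambda$ everywhere, so $cM>2\lambda A$, a contradiction.

Let $c>0$ and rescale so that $\rho=1$. Then $0<\lambda<c\leq1/15$. By the last identity in \eqref{basic}, $h$ decreases near the pole, so it attains its minimum at an interior point $s_1$. By symmetry we may assume $\cos\f(s_1)\geq0$. At $s_1$, equations \eqref{F} and \eqref{hh} give
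$$\frac{hd}2=ck-\lambda\,,\qquad\qquad hk+\frac{hd}2+\lambda-2ck\leq0\,.$$
Hence $h(s_1)\leq c$. Also $\eta(s_1)=0$ by \eqref{ueta}, so $\alpha(s_1)\leq0$.

Follow the curve for $s>s_1$ as long as $h\leq1/3$. There $(r\cos\f)'\geq2/3$. Therefore $\cos\f>0$ and $1\geq r^2\geq\frac23(s-s_1)^2$, which gives $s-s_1<5/4$. We also have $-c\leq\beta\leq1/18$, and $\alpha'\leq4c/3+1/18$ by \eqref{alpha}. Consequently,
$$h=c+\alpha\cos\f+\beta\sin\f\leq c+\frac54\left(\frac{4c}3+\frac1{18}\right)+\frac1{18}=\frac{8c}3+\frac18<\frac13\,.$$
So $h$ never reaches $1/3$, and $r$ increases on all of $(s_1,2L)$. This contradicts $r(2L)=0$.
\end{proof}

\begin{lemma}\label{p3}
For every $A_0$, the set $(\PP\cup\{S\})\cap\{A\leq A_0\}$ is compact.
\end{lemma}
\begin{proof}
The set is closed in $\Z$, and $2/3\leq\rho\leq\sqrt{A_0/2\pi}$ on it. By Lemmas \ref{p1} and \ref{ground}, $\lambda$ and $p$ are bounded.

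Let $s_1$ be a neck of radius $a$. There $\f=\pi/2$ and $\kappa\leq0$, so $d\geq k$. Then \eqref{F} gives $h(s_1)\leq2|Q|/k^2\leq C$. Choose $N$ in Lemma \ref{neck} larger than this bound and than $|c|+1$. Then choose $\delta$ so small that the constant in \eqref{neckest} satisfies $C\delta\leq1/(4\rho)$, and assume $a<\delta$. The reflection $s\mapsto2L-s$ changes the sign of $\alpha$, so we may suppose that $\alpha(s_1)\leq0$. For $s>s_1$, as long as $h\leq N$ and $r\leq\delta$, we have $0<h\leq c+Cr<N$. The curve therefore reaches $r=\delta$ with this bound, and at that point
$$\frac1\rho\leq k\leq\frac a{\delta^2}+\frac{c_+}2+C\delta\leq\frac a{\delta^2}+\frac1{2\rho}\,.$$
Thus the radii of the necks have a positive lower bound.

Suppose that $k_0\to\infty$ along a sequence. After multiplying lengths by $k_0$, the parameters $c,\lambda,p$ tend to zero, and the curves converge on $[0,3\pi/4]$ to the unit circle. In the original scale, $r\leq2/k_0$ on $[0,s_2]$ and $r'(s_2)<0$, where $s_2=3\pi/(4k_0)$. Since $\rho\geq2/3$, we have $s_2<L$. So there is a neck of radius at most $2/k_0$ in $(s_2,2L-s_2)$, a contradiction. Lemma \ref{compact} now applies.
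\end{proof}

\begin{proof}[Proof of Theorem \ref{prolate}]
Near $S$, a vesicle in $\B^-\setminus\{S\}$ is strictly convex, with $p<0$ and $\dot Q$ close to $-6$. On it $k$ decreases along $[0,L]$, so $Q(k)\leq Q(k(L))$, and $Q(k(L))<0$ by \eqref{F}. Hence $\PP$ is not empty. It is closed in $\B^-\setminus\{S\}$ by definition, and open by Lemmas \ref{p1} and \ref{p2}. The set $\B^-\setminus\{S\}$ is connected, because near $S$ the branch is an arc ending at $S$. Thus $\PP=\B^-\setminus\{S\}$.

These vesicles have $h>0$, and they are embedded since $z'=\sin\f>0$ on $(0,2L)$. The branch is not compact, so Lemma \ref{p3} shows that $A$ is unbounded on it. As it is connected and contains $S$, every value $A\geq4\pi$ occurs.
\end{proof}

\section{Oblate Vesicles}

From now on $A=4\pi$. Then $V=4\pi v/3$ and $\rho^2/2\leq\int_0^Lr\,ds=1$. We write $r_L=r(L)$ and $k_L=1/r_L$. In this section $\B^+$ refers to the normalization (b).

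\begin{theorem}\label{oblate}
Let $c>0$. Then the reduced volume takes every value in $(0,1]$ on $\B^+$.
\end{theorem}

Again we need three lemmas. The first one describes the generating curve.

\begin{lemma}\label{o1}
On an oblate vesicle, $-\pi<\f<\pi/2$ on $[0,L)$. There is $s_0\in[0,L)$, with $s_0>0$ exactly when $k_0<0$, such that $\f<0$ on $(0,s_0)$ and $\f>0$ on $(s_0,L]$. On $[s_0,L]$ the functions $\f$, $r$ and $k$ are increasing, and
\begin{equation}\label{rim}
z(L)-z(s_0)\leq\frac{\pi r_L}2\,,\qquad L-s_0\leq\Big(1+\frac\pi2\Big)r_L\,,\qquad V\leq\pi^2r_L^3\,,\qquad M\leq4\pi^2r_L\,.
\end{equation}
If $c\geq0$, then $Q>0$ on $[k_0,k_L]$. If, in addition, $V\geq0$, then $\lambda\leq c\max\{2/r_L,\,\pi r_L/2\}$.
\end{lemma}

We call $(0,s_0)$ the \emph{dimple} and $[s_0,L]$ the \emph{rim}.

\begin{proof}
Since $\f'>k$, we have $\f'>0$ at all interior points where $\sin\f\geq0$. Hence $\f$ cannot come down to $-\pi$, to $0$ or to $\pi/2$. Near the pole $k$ increases, because $q>0$. With $\f(L)=\pi/2$ and \eqref{basic}, this proves the qualitative statements.

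On the rim, $\sin\f\,ds=rk\,ds\leq r\,d\f$. The dimple contributes negatively to $V$. It also contributes negatively to $M$, since
\begin{equation}\label{Mdimple}
\int_0^{s_0}rh\,ds=\int_0^{s_0}(\sin\f-\f\cos\f)\,ds\,.
\end{equation}
These facts give \eqref{rim}.

We have $Q(k_0)=q>0$, and $Q(k_L)>0$ by \eqref{F}. For $c\geq0$ the polynomial is concave, so it is positive between these values. If $k_0\geq0$, the second identity in \eqref{int} shows that $\dot Q<0$ somewhere, so $\lambda<2ck_L$. If $k_0<0$, then $p=-2Q(0)<0$, and the first identity gives $8\pi\lambda\leq cM$.
\end{proof}

\begin{lemma}\label{o2}
Fix $c>0$ and $v_0>0$. On the oblate vesicles with $v\geq v_0$, the quantities $\lambda$, $p$ and $\max|h|$ are bounded. In particular, so is $k_0=h(0)/2$.
\end{lemma}
\begin{proof}
By \eqref{rim}, $1/C\leq r_L\leq\rho\leq\sqrt2$. Lemmas \ref{o1} and \ref{ground} then bound $\lambda$ and $p$. Since $c>0$ is fixed, $Q(t)>0$ implies $|t|\leq C$. This bounds $k_0$. We write \eqref{F} as
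\begin{equation}\label{F2}
h'\cos\f=r\left(Q+k^2h-\frac{kh^2}2\right),
\end{equation}
and recall that $h>2k$ away from the poles. At an interior critical point of $h$ with $h<0$, we have $k<0$ and $Q=-kdh/2>0$. So $h>2k\geq-C$ there, and $h$ is bounded below.

If $s_0>0$, we integrate \eqref{G} along the rim, where $Q>0$ and $h>0$. This gives $z(L)-z(s_0)\leq2/h(s_0)$, and therefore $V\leq4\pi r_L^2/h(s_0)$. Hence $h(s_0)\leq C$, which also holds if $s_0=0$. The rim has bounded length, and $0\leq k\leq C$ on it. By \eqref{F2}, $h'\leq C$ where $0\leq\f\leq\pi/6$. Where $\pi/6\leq\f<\pi/2$ we have $k\geq1/(2\sqrt2)$, so $h'<0$ whenever $h\geq C$. Thus $h$ is bounded above on the rim.

If there is a dimple, then $p<0$. At a critical point of $h$ in the dimple, \eqref{F2} becomes
$$(h-c)k^2+\Big(\frac{h^2}2-\lambda\Big)|k|=\frac p2<0\,,$$
so $h\leq\max\{c,\sqrt{2\lambda_+}\}$. As $h$ is bounded at both ends of the dimple, the proof is complete.
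\end{proof}

A thin neck could only form inside the dimple. The next lemma shows that the part of the surface behind such a neck would cancel the whole volume of the rim.

\begin{lemma}\label{o3}
Under the assumptions of Lemma \ref{o2}, the radii of the necks have a positive lower bound.
\end{lemma}
\begin{proof}
Suppose that there is a sequence of vesicles with necks $s_1$ of radii $a\to0$. Since $L$ is a strict local maximum of $r$, we may take $s_1<L$, and then $\f(s_1)=-\pi/2$. By Lemma \ref{o2}, Lemma \ref{neck} applies on both sides of $s_1$ up to a fixed radius $\delta$. At $r=\delta$ we have $|\cos\f|\geq1/4$, so \eqref{neckest} shows that $\alpha(s_1)$ is bounded. It also gives $1-|\cos\f|\leq|\sin\f|\leq a/r+Cr$. Hence, on the two sides,
$$h=c\pm\alpha(s_1)+O\Big(r+\frac ar\Big)\,,\qquad\qquad k=\frac{c\pm\alpha(s_1)}2+O\Big(r+\frac a{r^2}\Big)\,.$$
Let $s^-<s_1<s^+$ be the points of this interval where $r=a^{1/3}$, and set $k^\pm=k(s^\pm)$. These numbers are bounded, $k^-<0$, and $k^++k^-\to c$. Thus, eventually,
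\begin{equation}\label{kk}
k^+\geq|k^-|+\frac c2\,.
\end{equation}
In particular, $s^+$ lies on the rim. On $[s^+,L]$ we have $\f'>k\geq k^+$ and $r\leq\sin\f/k^+$, so
$$\int_{s^+}^Lr^2\sin\f\,ds\leq\frac1{(k^+)^3}\int_0^{\pi/2}\sin^3\f\,d\f=\frac2{3(k^+)^3}\,.$$

At $s^-$ we have $\cos\f<0$ and $\sin\f\to0$, so $\f(s^-)\to-\pi$. Let $s_2<s^-$ be the last preceding point with $\f=-\pi/2$. On $[s_2,s^-]$ the function $k$ is negative and, by \eqref{basic}, decreasing. There $-\f'<|k|\leq|k^-|$ and $r\geq|\sin\f|/|k^-|$, and hence
$$\int_{s_2}^{s^-}r^2|\sin\f|\,ds\geq\frac1{|k^-|^3}\int_{s_2}^{s^-}|\sin\f|^3(-\f')\,ds=\frac{2-o(1)}{3|k^-|^3}\,.$$
The rest of $[0,s^-]$ contributes negatively to $V$, and $[s^-,s^+]$ contributes $o(1)$. By \eqref{kk} we conclude that $V\leq o(1)$, contrary to $v\geq v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oblate}]
By Lemmas \ref{o2}, \ref{o3} and \ref{compact}, the set $\B^+\cap\{v\geq v_0\}$ is compact for every $v_0>0$. The branch is not compact, so it contains a point with $v<v_0$. It is connected and $v(S)=1$, which proves the theorem.
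\end{proof}

\begin{proposition}\label{large}
For every $v_0>0$ there is $c_1>0$ such that each oblate vesicle with $v\geq v_0$ and $c\geq c_1$ has $k_0>0$. It is therefore strictly convex and embedded.
\end{proposition}
\begin{proof}
Assume that $c>0$ and $k_0\leq0$, so that $Q(0)>0$ by Lemma \ref{o1}. In this proof the constants depend only on $v_0$. Let $s_1$ divide the integral $\int_{s_0}^Lr^2\sin\f\,ds\geq V/2\pi$ into two equal parts. The integrand is increasing and bounded, and the rim has bounded length. It follows that $L-s_1$, $r(s_1)$ and $k(s_1)$ are all at least $1/C$.

Let $s_2$ be the midpoint of $[s_1,L]$. Inequality \eqref{gs} on $[s_2,L]$ gives $\lambda\geq2ck(s_2)-C$. Hence, for large $c$,
$$Q\geq k(\lambda-ck)\geq k\,(ck(s_2)-C)\geq\frac cC\qquad\text{on }[s_1,s_2]\,.$$
By \eqref{F2}, there is $\epsilon=\epsilon(v_0)>0$ such that, on this interval, $h'\geq\epsilon c$ whenever $0\leq h\leq\epsilon\sqrt c$. So $h\geq\epsilon\sqrt c$ on $[s_1+c^{-1/2},s_2]$. Since $\int_{s_0}^Lh\,ds\leq2\int_{s_0}^L\f'\,ds=\pi$, this bounds $c$. Finally, if $k_0>0$, then $\kappa\geq k>0$ everywhere and $z'>0$ on $(0,2L)$.
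\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $c_o\leq A/(240V)$, take $3V/A$ as the unit of length. In these units the area is three times the volume and equals $A^3/(9V^2)>4\pi$, while $c=6c_oV/A\leq1/40$. Theorem \ref{prolate} gives the required vesicle, with the properties in (i). If $c_o>0$, rescale so that the area is $4\pi$. Theorem \ref{oblate} gives a vesicle with the prescribed reduced volume, and Proposition \ref{large} gives (ii). The two cases cover all $c_o\in\R$.
\end{proof}

\section{Biconcave Discoids}

We keep the normalization $A=4\pi$.

\begin{definition}
A discoid is a vesicle in $\Z\cap\{q\geq0\}$ with $\f>-\pi/2$ on $[0,L]$ and $z(L)>z(0)$. It is biconcave if $k_0<0$.
\end{definition}

By Lemma \ref{o1}, a discoid has $r'>0$ and $z<z(L)$ on $[0,L)$. It is therefore embedded, being the union of a graph over a round disc and its mirror image. If it is biconcave, its thickness increases from the axis to the circle $r=r(s_0)$, and then decreases to zero.

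\begin{theorem}\label{discoids}
Real analytic embedded biconcave discoids exist for every spontaneous curvature, and also at every reduced volume. More precisely:
\begin{enumerate}[(i)]
\item For every $c\in\R$ there is a connected family of discoids which contains the unit sphere, and whose closure contains a vesicle with either touching poles or a vertical tangent in its dimple. The members of the family near this vesicle are biconcave.
\item For every $v_0\in(0,1)$ there is a biconcave discoid with $v=v_0$, for some $c\in\R$.
\end{enumerate}
\end{theorem}

Let $\D$ be the closed subset of $\Z$ where $A=4\pi$, $q\geq0$, $\f\geq-\pi/2$ on $[0,L]$ and $z(L)\geq z(0)$. The theorem will be deduced from two lemmas.

\begin{lemma}\label{d1}
For every $N$, the set $\D\cap\{|c|\leq N\}$ is compact.
\end{lemma}
\begin{proof}
The round spheres in this set are described in Proposition \ref{branch}, so we assume $q>0$. The function $r$ increases on $[0,L]$, so there are no necks and $\rho=r_L$. The function $k$ increases too. The depth of the dimple is at most the height of the rim, whence $L\leq(1+\pi)r_L$ by \eqref{rim}. As $1=\int_0^Lr\,ds\leq r_LL$, we get $\rho\geq1/C$. Moreover,
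$$V=4\pi\int_0^L(z(L)-z)\,rr'\,ds\geq0\,,\qquad\qquad M\geq4\pi\,(z(L)-z(0))\geq0\,.$$

We claim that $\lambda\leq C(1+|k_0|)$. For $c\geq0$ this follows from Lemma \ref{o1}. Let $c<0$. If $k_0\geq0$, then
\begin{equation}\label{Qdot}
\dot Q(k_0)<0\,,
\end{equation}
for otherwise $\dot Q\geq0$ and $Q>0$ along the whole curve, contrary to \eqref{int}. In this case $\lambda<0$. If $k_0<0$ and $\lambda>0$, then $p>0$ by \eqref{int}. At $s_0$ we have $r\eta=r^2(\lambda-h^2/2)$, so integrating \eqref{dil} over the dimple gives
$$2\lambda\int_0^{s_0}r(1-\cos\f)\,ds\leq c\int_0^{s_0}rh\,ds\,.$$
For $|\f|\leq\pi/2$ we have $|\sin\f-\f\cos\f|\leq|\sin\f|(1-\cos\f)$, and $|\sin\f|\leq|k_0|r$ on the dimple. By \eqref{Mdimple}, $2\lambda\leq|c||k_0|$. This proves the claim.

Lemma \ref{ground} now gives $|\lambda|+|p|\leq C(1+|k_0|)$, and $k_0\leq k_L\leq C$. Suppose that $k_0\to-\infty$, and multiply lengths by $|k_0|$. Then $c,\lambda,p$ tend to zero, and $\f$ converges to $-s$ on $[0,3\pi/4]$. As $\f(L)=\pi/2$, this interval is eventually contained in $[0,L]$, which contradicts $\f\geq-\pi/2$. So $k_0$ is bounded, and Lemma \ref{compact} applies.
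\end{proof}

\begin{lemma}\label{d2}
Along any sequence of oblate vesicles with $k_0\geq0$ and $c\to-\infty$, we have $\liminf v\geq1$.
\end{lemma}
\begin{proof}
Here the constants are independent of $c$. The rim is all of $[0,L]$, so $r_L$ and $L$ lie between positive constants. The function $r$ is concave, so $s/C\leq r\leq s$. In addition, $0\leq k\leq C$, $h\geq0$, $\int_0^Lh\,ds\leq\pi$ and $\int_0^L|d|\,ds\leq\pi/2$. Let $R:=Q/|c|$, a monic quadratic polynomial, and fix a small $\delta>0$.

The function $\dot Q$ increases along the curve. Thus \eqref{gs} on $[\delta,2\delta]$ gives $\dot Q(k(2\delta))\geq-C_\delta$, and so $\dot R\geq-o(1)$ on $[2\delta,L]$. With \eqref{Qdot}, it follows that $|\dot R|\leq C$ on $[0,L]$.

By \eqref{F}, $h'\leq rQ$ wherever $Q<0$. Since $h\geq0$ and $\int_0^L h\,ds\leq\pi$, there must be a point of $[2\delta,3\delta]$ where $Q\geq-C_\delta$. Hence $R\geq-o(1)$ on $[3\delta,L]$, and $R\geq-C$ on $[0,L]$. We insert these bounds in the second identity of \eqref{int}, divided by $|c|$. Using $\dot R\geq2(k-k(3\delta))-o(1)$ on $[3\delta,L]$, we obtain
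$$\int_{3\delta}^Lr^3k\,|d|\,\big(k-k(3\delta)\big)\,ds\leq C\delta^3+o(1)\,.$$
Fix a small $s_1>0$ and take $3\delta<s_1$. Since $|d|\geq rk'$, the integral is at least $r(s_1)^4(k_L-k(s_1))^3/3$. Letting $\delta\to0$, we conclude that $k_L-k(s_1)\to0$.

Pass to any subsequence with $r_L\to r_\infty$. As a function of $r\in(0,r_\infty)$, $k$ converges to $1/r_\infty$. Fatou's lemma applied to $V=2\pi\int r^2\tan\f\,dr$ gives $\liminf v\geq r_\infty^3$. On $[s_1,L]$ we have $r\,ds\leq k(s_1)^{-2}\sin\f\,d\f$, so
$$1=\int_0^Lr\,ds\leq\frac{s_1^2}2+\frac1{k(s_1)^2}\,.$$
Passing to the limit and then letting $s_1\to0$, we get $r_\infty\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discoids}]
For (i), let $\B^+$ be the branch with the normalization (b). The discoids form an open subset of $\B^+$ which contains $S$. Its closure is compact by Lemma \ref{d1}, whereas $\B^+$ is connected and not compact. We apply the boundary bumping theorem in the one-point compactification of $\B^+$. It shows that the component of $S$ in this open subset has a limit point in $\D$ which is not a discoid. At this point either $z(L)=z(0)$ or $\min\f=-\pi/2$. In both cases there is a dimple, so $k_0<0$ there and at all nearby points.

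For (ii), take $c_1$ as in Proposition \ref{large}, and let $\B^+$ be the branch with the normalization (c). On it $v\geq v_0$ and $c\leq c_1$, with equality in at least one of the two. By Lemma \ref{d2}, $c$ is bounded below on $\B^+\cap\{k_0\geq0\}$. This set consists of discoids, so it is compact by Lemma \ref{d1}, and it is not all of $\B^+$. By connectedness, some point of $\B^+$ with $k_0=0$ is a limit of points of $\B^+$ with $k_0<0$. Proposition \ref{large} gives $c<c_1$ at this point. Hence all nearby points of $\B^+$ are discoids with $v=v_0$, and those with $k_0<0$ are biconcave.
\end{proof}

\begin{rem}
We do not know whether an embedded vesicle always exists in the bounded range of $c_o$ left between (i) and (ii) of Theorem \ref{main}. Our arguments also do not determine the value of $c$ in Theorem \ref{discoids} (ii), or the stability of the discoids.
\end{rem}

\end{document}
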